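\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rg}{\mathscr R_g}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Bubble dynamics without smallness]{Relaxation and periodic pulsation of
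heat-conducting spherical bubbles for data and forcing of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Prosperetti's uniform-pressure model of a spherical, heat-conducting gas
bubble in an incompressible liquid. Lai and Weinstein constructed stable periodic
pulsations under weak periodic forcing, and asked what happens when the data or the
forcing are large. We show that no singularity forms, for any data and any locally
bounded far-field pressure. Under a constant nonnegative pressure, every solution
relaxes exponentially to equilibrium.

We then prove that a periodic far-field pressure, of any amplitude, admits a periodic
pulsation for every bubble mass if and only if its time average is nonnegative. If
the liquid is viscous and the average is positive, all solutions of a given mass
approach one compact set, and for weak forcing they all converge to the periodic
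pulsation. An example shows that uniqueness and exponential stability do not extend
to all amplitudes. We also find the exact asymptotics of the linear decay rate in
the isothermal and adiabatic limits.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction; the model and the results}

A gas bubble in a liquid heats up as it contracts and cools as it expands. The heat
which it exchanges with the liquid damps its oscillations, and a sound field can
sustain them. In this article we study the balance of these two effects far from
equilibrium.

If the gas is taken to be polytropic, the radius obeys a singular ordinary
differential equation, about which much is known for large forcing. Hakl, Torres and
Zamora \cite{HTZ} obtained periodic solutions by a priori estimates and a fixed point
theorem. Subharmonic and chaotic motions are studied in \cite{SBB,BZ}.

Prosperetti's model \cite{P} retains the temperature field in the gas, and is a free
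boundary problem for a quasilinear parabolic equation. Biro and Vel\'azquez \cite{BV}
proved its local well-posedness and the Lyapunov stability of its equilibria. Lai and
Weinstein \cite{LW1} proved exponential stability with respect to small perturbations.
Hao, Luo and Yang \cite{HLY} did the same for a bounded volume of liquid, and small
non-spherical deformations are treated in \cite{LW3}. The work closest to ours is
\cite{LW2}. Its Theorem 5.3 provides a locally stable periodic solution when the
far-field pressure is a small periodic perturbation of a positive constant, and its
Theorem 4.1 bounds the linear decay rate from below. Large forcing has been explored
numerically \cite{KP}, but to our knowledge all rigorous long-time results on this
model require small data and small forcing. Section 1.3 of \cite{LW2} asks whether
the equilibrium attracts large perturbations, and whether large data or strong
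forcing can produce a singularity. We answer both questions.

\subsection{The model}
The unknowns are the radius $R(t)>0$, the radial gas density $\rho(x,t)>0$ and the gas
pressure $p(t)$. As in \cite[(1.1)]{LW2}, they satisfy
\begin{subequations}\label{model}
\begin{align}
\pd_t\rho&=\frac{\kappa}{c_p}\Delta\log\rho+\frac{\dot p}{3\ga p}\Div(x\rho),
 &&|x|<R(t),\label{model-a}\\
\dot R&=-\frac{\kappa}{c_p}\frac{\pd_n\rho}{\rho^2}-\frac{R\dot p}{3\ga p},
 \qquad p=\Rg T_\infty\rho, &&|x|=R(t),\label{model-b}\\
p&=p_\infty(t)+\frac{2\si}R+4\mu_l\frac{\dot R}R
 +\rho_l\Big(R\ddot R+\frac32\dot R^2\Big).\label{model-c}
\end{align}
\end{subequations}
The conductivity $\kappa$, heat capacity $c_p$, gas constant $\Rg$, surface tension
$\si$, liquid temperature $T_\infty$ and liquid density $\rho_l$ are positive
constants. The viscosity is $\mu_l\ge0$, and $\ga=c_p/(c_p-\Rg)>1$. The far-field
pressure $p_\infty$ is given. The mass $M=\int_{|x|<R}\rho\,dx$ is conserved, and we
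treat it as a parameter. For a constant pressure $p_{\infty,*}\ge0$ there is exactly
one equilibrium of mass $M$:
\[
p_*=\Rg T_\infty\rho_*=p_{\infty,*}+\frac{2\si}{R_*},\qquad
\frac{4\pi}3\rho_*R_*^3=M.
\]

\subsection{Overview of the results}
\ \par\smallskip
(I) \emph{Absence of singularities.} For all data, and every locally bounded
$p_\infty$ of either sign, the solution exists for all time (Theorem
\ref{thm-global}).

(II) \emph{Global relaxation.} If $p_\infty$ is a nonnegative constant, every solution
converges exponentially to the equilibrium of the same mass (Theorem \ref{thm-relax}).
This is false for every negative constant. The rate is that of the linearized problem,
whose asymptotics we determine in Theorem \ref{thm-rate}.

(III) \emph{Periodic pulsations at every amplitude.} Let $p_\infty$ be bounded and
$T$-periodic. A $T$-periodic solution exists for every mass if and only if $p_\infty$
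has nonnegative mean. If the mean is negative, one exists for small masses and none
exists for large masses (Theorem \ref{thm-periodic}).

(IV) \emph{Global stability, and its limits.} If $\mu_l>0$ and the mean is positive,
one compact set attracts all solutions of mass $M$, whatever the amplitude (Theorem
\ref{thm-dissip}). For weak forcing and any $\mu_l\ge0$, the solution of \cite{LW2} is
the only $T$-periodic solution of its mass. If $\mu_l>0$, it attracts every solution
of that mass (Theorem \ref{thm-weak}). A restriction on the amplitude cannot be avoided
here: a positive sinusoidal pressure can have three periodic solutions, one of which is
not exponentially stable (Theorem \ref{thm-three}).

\smallskip
We use the energy of \cite{BV,LW1}, and the mass coordinate, a classical tool of gas
dynamics (see e.g. \cite{KS}). The scheme of the proof of (III), averaged identities
followed by a topological argument, is the usual one for singular ODEs \cite{HTZ}.
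The obstacle specific to \eqref{model} is that the dissipation does not control the
energy, because the gas may contain a small, cold and dense core. We overcome it with
the identity \eqref{Gamma}, which expresses the logarithm of the temperature of each
gas particle, suitably weighted, as a time derivative.

\subsection{Questions left open}
For $\mu_l=0$ we prove convergence to the weakly forced periodic solution only for
data in a prescribed bounded set, with an amplitude threshold depending on that set.
We do not know whether this dependence can be removed. We do not prove that the chaotic
motions computed in \cite{KP} occur, and all our results assume spherical symmetry.

\subsection{Plan of the paper}
Section \ref{sec-form} collects the basic identities. Sections \ref{sec-global},
\ref{sec-relax} and \ref{sec-periodic} prove (I), (II) and (III). Sections
\ref{sec-stab} and \ref{sec-three} prove (IV). Appendix \ref{app} compares the decay
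rate with the results of \cite{P,LW2}.

\subsection{Notation}
\begin{enumerate}
\item $B$ is the unit ball of $\R^3$, $r=|y|$ for $y\in B$, and $\av f$ is the average
of $f$ over $B$. The time average of a $T$-periodic function $f$ is $\ol f$.
\item We set
\[
\vt=1-\frac1\ga,\qquad \delta=\frac1{3\ga},\qquad N=\frac{3\Rg T_\infty M}{4\pi},
\qquad k=\frac{4\pi\kappa}{3c_pM}=\frac{\vt\kappa T_\infty}N .
\]
\item $X$ and $Y$ are the spaces of radial functions which vanish on $\pd B$ and lie in
$W^{9/5,10}(B)$ and $W^{19/10,20}(B)$, respectively. The embedding $Y\subset X$ is
compact, and $X$ embeds in $C^{1,1/2}$. We put $\cX=X\times\R^2$.
\item Unless we say otherwise, $c$ and $C$ are positive constants which may depend on
the physical parameters and on $M$.
\end{enumerate}

\section{The equation for the temperature, the energy, and the mass
coordinate}\label{sec-form}

We work on the fixed ball $B$ with the logarithm $w$ of the gas temperature, measured
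in units of $T_\infty$. Define
\[
w(y,t)=\log\frac{p(t)}{\Rg T_\infty\rho(Ry,t)},\qquad
\theta=\frac1{\av{e^{-w}}},\qquad u=\theta e^{-w},\qquad g=\pd_rw|_{r=1}.
\]
Then $u=4\pi R^3\rho/(3M)$ is the normalized density, $\av u=1$, and $p=N\theta/R^3$.
The specific entropy is, up to normalization,
\[
z=w-\vt\log p .
\]

\begin{proposition}\label{prop-form}
For solutions of mass $M$, the system \eqref{model} is equivalent to
\begin{subequations}\label{sys}
\begin{gather}
w_t=\frac{kR}\theta\Big[e^w\Delta w+g\big(y\cdot\nb w+3(\ga-1)\big)\Big]
 -3(\ga-1)\frac{\dot R}R,\qquad w|_{\pd B}=0,\label{sys-a}\\
\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu_l\frac{\dot R}R+\frac{2\si}R+p_\infty
 =p=\frac{N\theta}{R^3}.\label{sys-b}
\end{gather}
\end{subequations}
With $v=(kR/\theta)(\nb e^w-gy)$, which vanishes on $\pd B$, we have
\begin{gather}
u_t+\Div(uv)=0,\qquad \dot\theta=3\ga kRg-3(\ga-1)\theta\dot R/R,\label{cont}\\
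z_t+v\cdot\nb z=\frac{kR}\theta\Delta e^w
 =\frac{kR}\theta e^w\big(\Delta z+|\nb z|^2\big).\label{entropy}
\end{gather}
\end{proposition}

\begin{proof}
Let $b=\dot R/R+\delta\dot p/p$. Equations \eqref{model-a} and \eqref{model-b} become
\begin{equation}\label{b}
u_t=-kR\Delta w+b\Div(yu),\qquad b=kRg/\theta .
\end{equation}
As $p=N\theta/R^3$, this is \eqref{cont}. Substituting in $w=\log\theta-\log u$ gives
\eqref{sys-a}. Conversely, multiply \eqref{sys-a} by $e^{-w}$ and average. Since
$\av{\Delta w}=3g$ and $\av{e^{-w}y\cdot\nb w}=3/\theta-3$, we recover the equation
for $\theta$, and then the one for $u$. Finally, \eqref{entropy} follows from
\eqref{sys-a} and $\vt\dot p/p=3(\ga-1)(b-\dot R/R)$.
\end{proof}

The \emph{state} of the system is $\x=(w,\log R,\dot R)\in\cX$. Every positive radial
density of class $C^2$ defines a state, so the data of \cite{BV,LW1,LW2} are included.

\subsection{Energy and virial identities}
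Let $K=\frac12\rho_lR^3\dot R^2$ and $H=\av{u\log u}\ge0$. Since
$\av{uw}=\log\theta-H$, the energy can be written in two ways:
\begin{equation}\label{E}
\begin{aligned}
E&=K+\si R^2+\frac N{3(\ga-1)}\big(\theta-\ga\av{uz}\big)+\text{const}\\
 &=K+\si R^2-N\log R+\frac N{3(\ga-1)}\big(\theta-\log\theta+\ga H\big)+\text{const}.
\end{aligned}
\end{equation}
The second form shows that the constant can be chosen so that $E\ge1$ and
\begin{equation}\label{coercive}
K+R^2+|\log R|+\theta+|\log\theta|+H\le CE .
\end{equation}
In particular, a bound on $E$ bounds $|\log R|$, $|\dot R|$ and $|\log p|$.

\begin{proposition}
Solutions of \eqref{sys} satisfy
\begin{equation}\label{dE}
\dot E=-p_\infty R^2\dot R-\cD,\qquad
\cD=4\mu_lR\dot R^2+\frac{\kappa T_\infty}3R\av{|\nb w|^2}.
\end{equation}
If $f=f(R)$ is smooth and $\Phi'=f/R$, then
\begin{equation}\label{virial}
\frac d{dt}\big(\rho_lRf\dot R+4\mu_l\Phi\big)
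=f\Big(p-p_\infty-\frac{2\si}R\Big)+\rho_l\Big(Rf'-\frac f2\Big)\dot R^2 .
\end{equation}
Moreover, for every $w\in X$,
\begin{equation}\label{theta}
\theta\le8\big(1+\av{|\nb w|^2}\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cont} and \eqref{entropy},
$\frac d{dt}\av{uz}=kR\av{e^{-w}\Delta e^w}=kR(3g+\av{|\nb w|^2})$. Hence
\begin{equation}\label{dthermal}
\frac d{dt}\big(\theta-\ga\av{uz}\big)
=-3(\ga-1)\theta\dot R/R-\ga kR\av{|\nb w|^2}.
\end{equation}
Combining this with \eqref{sys-b}, multiplied by $R^2\dot R$, gives \eqref{dE}.
Identity \eqref{virial} is \eqref{sys-b} multiplied by $f$. For $r\ge\frac12$, the
Cauchy--Schwarz inequality gives $w(r)^2\le\frac43(1-r)\av{|\nb w|^2}$. So $|w|\le1$
on the shell $1-r\le\frac12(1+\av{|\nb w|^2})^{-1}$. Its relative volume is at least
$\frac38(1+\av{|\nb w|^2})^{-1}$, and \eqref{theta} follows.
\end{proof}

\subsection{The mass coordinate}
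Let $m=\int_0^r3s^2u(s,t)\,ds\in[0,1]$. By \eqref{cont}, $m$ is constant along the
flow of $v$. In the coordinates $(m,t)$ we therefore have $r_t=v\cdot y/r$ and
$\pd_r=3r^2u\,\pd_m$. Define
\[
\xi(m,t)=Rp^\delta r,\qquad \Gamma(m,t)=\int_m^1\frac{dm'}{\xi(m',t)} .
\]
The function $\Gamma$ is continuous up to $m=0$, where $\xi\asymp m^{1/3}$.

\begin{proposition}
In the coordinates $(m,t)$,
\begin{gather}
\pd_m\xi^3=Ne^z,\qquad \xi(1,t)^3=N\theta p^{-\vt},\label{xi}\\
\pd_t\Gamma=3k\,p^{-\delta}\,w .\label{Gamma}
\end{gather}
\end{proposition}

\begin{proof}
Put $L=Rp^\delta$. Then $L^3=N\theta p^{-\vt}$ and $\pd_m\xi^3=L^3/u=Ne^z$. By
\eqref{b}, $\dot L/L=kRg/\theta$. Hence $\xi_t=LkR\,w_r/u=3kRLr^2w_m$, that is,
$\pd_t(1/\xi)=-3kp^{-\delta}w_m$. Integrate over $[m,1]$ and use $w(1,t)=0$.
\end{proof}

\section{Global existence for arbitrary data and forcing}\label{sec-global}

By a solution we mean a pair with $w\in W^{2,1}_{10}$ and $R\in W^{2,\infty}$ on
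bounded time intervals. Such a solution is continuous in time with values in $\cX$.

\begin{theorem}\label{thm-global}
Let $p_\infty\in L^\infty_{\rm loc}[0,\infty)$. For every $\x_0\in\cX$, the system
\eqref{sys} has a unique solution on $[0,\infty)$ with $\x(0)=\x_0$. For each $t>0$,
the map $(\x_0,p_\infty)\mapsto\x(t)$ from $\cX\times L^\infty(0,t)$ to $\cX$ is
smooth, and sends bounded sets to relatively compact sets.
\end{theorem}

\subsection{Local theory}
We use the following result \cite[Ch.~IV, Theorem 9.1]{LSU}, with $q=10$ or $q=20$. Let
$a>0$ be continuous on a closed cylinder over $B$, and let $\mathbf b$ be bounded. The
Dirichlet problem for $w_t-a\Delta w-\mathbf b\cdot\nb w=f$, with $f\in L^q$ and initial
value in $W^{2-2/q,q}$ vanishing on $\pd B$, has a unique solution in $W^{2,1}_q$. The
constant in the corresponding estimate depends only on the cylinder, on bounds for
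$a$, $1/a$, $\mathbf b$, and on the modulus of continuity of $a$.

Equation \eqref{sys-a} has the form $w_t-a(\x)\Delta w=f(\x)$. Since $X\subset C^1$,
both $a>0$ and $f$ are smooth maps from $\cX$ to the continuous functions on the closed
ball. Freezing $a$ at $t=0$ and applying the contraction principle gives, in the
standard way \cite[Ch.~5]{PS}, a unique local solution. Its life span is bounded below
on compact subsets of $\cX$. The linearization about a solution is a problem of the
above type coupled to an ODE, up to terms bounded on $\cX$ with norm in $L^{10}_t$.
These are small on short intervals, so the implicit function theorem gives smooth
dependence on $(\x_0,p_\infty)$.

The functions $w$, $\nb w$ and $\dot R$ are H\"older continuous. By Schauder theory,
$w$ is a classical solution for $t>0$, up to the boundary. This justifies the
computations of Section \ref{sec-form}.

\subsection{A priori estimates}
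Equation \eqref{entropy} is a linear parabolic equation for $z$ without zeroth-order
term, and $z=-\vt\log p$ on $\pd B$. By the maximum principle,
\begin{equation}\label{maxp}
z(\cdot,t)\text{ lies between the extreme values of }z(\cdot,0)
\text{ and of }-\vt\log p\text{ on }[0,t].
\end{equation}
Thus a bound on $E$ yields a bound on $|w|$. The next lemma turns this into
compactness.

\begin{lemma}\label{lem-reg}
Suppose that $|w|,|\log R|,|\dot R|\le C_0$ on $[0,t_1)$, and $|\nb w(\cdot,0)|\le C_1$.
Then $\|w(t)\|_Y\le C(C_0,C_1,t_0)$ for $0<t_0\le t<t_1$. Moreover,
$\|w(t)\|_Y\le C(C_0)$ for $t_2(C_0,C_1)\le t<t_1$. The constants are uniform for $k$
bounded away from zero.
\end{lemma}

\begin{proof}
We use the time $s=\int_0^tkR/\theta$, in which
\begin{equation}\label{ws}
w_s=e^w\Delta w+g\,y\cdot\nb w+3(\ga-1)g+f,\qquad |f|\le C.
\end{equation}
We first bound $g$. In the coordinates $(m,s)$, the term $v\cdot\nb w$ is absorbed in
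the time derivative, and \eqref{ws} becomes
\[
\mathcal Hw:=w_s-9\theta ur^4w_{mm}-12\theta r\,w_m=3(\ga-1)g+f,\qquad
g=3\theta w_m(1,s).
\]
For $0<\ve\le\frac12$, consider on the strip $1-\ve\le m\le1$ the function
\[
\phi=\Lambda(s)\Big[(1-m)-\frac{(1-m)^2}{2\ve}\Big],\qquad
\Lambda=\Lambda_0+\Lambda_1e^{-s},\qquad \Lambda_0\ge1,\ \Lambda_1\ge0 .
\]
On this strip $r\ge c$, $\phi_m\le0$, $\phi_{mm}=-\Lambda/\ve$ and
$\phi_s\ge-\Lambda$. Hence $\mathcal H\phi\ge(c/\ve-1)\Lambda$. As long as
$|g|\le6\theta\Lambda$, we have $|\mathcal Hw|\le C\Lambda$. Fix $\ve=\ve(C_0)$ so that
$c/\ve-1\ge C$. Then take $\Lambda_0=1+2C_0/\ve$ and $\Lambda_1=C(C_0)C_1$, so that
$|w|\le\phi$ on the parabolic boundary of the strip. By comparison $|w|\le\phi$, and
therefore $|g|\le3\theta\Lambda$. This improves the assumed bound, so by continuity
\[
|g|\le C(C_0)(1+C_1e^{-s})
\]
on the whole interval.

The function $W=e^{-w}$ equals $1$ on $\pd B$ and solves
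\[
W_s=\Div(e^w\nb W)+g\,y\cdot\nb W-\big(3(\ga-1)g+f\big)W .
\]
This equation is uniformly parabolic with bounded coefficients. The De Giorgi--Nash
estimate \cite[Ch.~III, Theorem 10.1]{LSU} bounds a H\"older norm of $w$, up to
$\pd B$, away from $s=0$. Now apply the $W^{2,1}_{20}$ estimate to \eqref{ws}, after
multiplying $w$ by a cutoff in $s$ supported in an interval of length at most one. The
trace space of $W^{2,1}_{20}$ is $W^{19/10,20}$, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
By \eqref{coercive}, $R^2|\dot R|=R^{1/2}\cdot R^{3/2}|\dot R|\le CE^{3/4}$. So
\eqref{dE} gives
\begin{equation}\label{growth}
\frac d{dt}E^{1/4}\le C|p_\infty| .
\end{equation}
Thus $E$ is bounded on bounded intervals, and by \eqref{maxp} so is $|w|$. By Lemma
\ref{lem-reg}, $\x(t)$ remains in a compact subset of $\cX$ as $t$ approaches any
finite time, so the solution continues. These bounds are uniform on bounded sets of
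$(\x_0,p_\infty)$, which gives the compactness.
\end{proof}

If $p_\infty$ is $T$-periodic, we write $\cP:\x(0)\mapsto\x(T)$ for the Poincar\'e
map. It is smooth and compact. If $\cP\Omega=\Omega$, each point of $\Omega$ lies on a
solution defined on $\R$ with $\x(nT)\in\Omega$ for all integers $n$. We call these
the solutions \emph{in} $\Omega$.

\begin{lemma}\label{lem-inv}
Let $\Omega\subset\cX$ be compact, with $\cP\Omega=\Omega$. The maximum and minimum of
$z$ over all solutions in $\Omega$ are attained on $\pd B$. If $E\le C_0$ along these
solutions, then $\Omega$ lies in a compact set which depends on $C_0$ but not otherwise
on $\Omega$ or $p_\infty$.
\end{lemma}

\begin{proof}
The extreme values are attained, by compactness. If one is attained at an interior
point, the strong maximum principle makes $z$ constant up to that time, so it is also
attained on $\pd B$. If $E\le C_0$, it follows that $|z|$ and $|w|$ are at most
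$C(C_0)$. Now apply the second bound of Lemma \ref{lem-reg}, starting from time $-nT$
with $n$ large.
\end{proof}

\section{Exponential relaxation of every solution under constant
pressure}\label{sec-relax}

Let $p_\infty\equiv p_{\infty,*}\ge0$ and $\x_*=(0,\log R_*,0)$. Put
$k_*=kR_*=\chi/R_*^2$, where $\chi=\kappa/(c_p\rho_*)$ is the thermal diffusivity. With
$\cR=\log(R/R_*)$ and $\varpi=\av w-3\cR$, the linearization of \eqref{sys} at $\x_*$
is
\[
w_t=k_*\Delta w+3(\ga-1)(k_*g-\dot\cR),\qquad
\rho_lR_*^2\ddot\cR+4\mu_l\dot\cR-\frac{2\si}{R_*}\cR=p_*\varpi .
\]
Its generator $\mathcal L$ is a lower-order perturbation of the Dirichlet Laplacian,
and generates a compact analytic semigroup. Let $-\beta_*$ be the largest real part of
an eigenvalue of $\mathcal L$. Then $e^{t\mathcal L}$ has spectral radius
$e^{-\beta_*t}$ on $\cX$.

\begin{theorem}\label{thm-relax}
We have $\beta_*>0$. For every solution of \eqref{sys} and every $\beta<\beta_*$,
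\[
\|\x(t)-\x_*\|_\cX=O(e^{-\beta t})\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{remark}
The sign condition is necessary. If $p_{\infty,*}<0$, every equilibrium has
$R_*<2\si/|p_{\infty,*}|$. A solution which starts above this radius with $\dot R>0$
expands forever, because \eqref{sys-b} would give $\ddot R>0$ at a first zero of
$\dot R$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-relax}]
The positivity of $\beta_*$ is known for $p_{\infty,*}>0$ \cite{LW1,LW2}. We give a
short proof which includes $p_{\infty,*}=0$. Averaging over $B$ shows that the
linearized equation for $w$ is equivalent to $w_t=k_*\Delta w+\vt\dot\varpi$. Look for
solutions proportional to $e^{\tau t}$, with $\Re\tau>-\pi^2k_*$, and expand $w$ in
radial Dirichlet eigenfunctions. This gives $-3\cR=F(\tau/k_*)\varpi$, where
\[
F(\lambda)=1-\vt\sum_{j\ge1}\frac6{\pi^2j^2}\,\frac\lambda{\pi^2j^2+\lambda}
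=\frac1\ga+6\vt\sum_{j\ge1}\frac1{\pi^2j^2+\lambda}.
\]
In this half-plane $\Re F>1/\ga$, and $\tau$ is an eigenvalue if and only if
\begin{equation}\label{char}
\rho_lR_*^2\tau^2+4\mu_l\tau-\frac{2\si}{R_*}+\frac{3p_*}{F(\tau/k_*)}=0 .
\end{equation}
This is the equation $Q(\tau)=0$ of \cite{LW2}. For real $\tau\ge0$ we have $F\le1$,
so the left side is at least $3p_*-2\si/R_*>0$. For a nonreal root, the imaginary part
of \eqref{char} gives
\begin{equation}\label{imag}
-2\rho_lR_*^2\Re\tau=4\mu_l+\frac{18\vt p_*}{k_*|F|^2}
\sum_{j\ge1}\big|\pi^2j^2+\tau/k_*\big|^{-2}>0 .
\end{equation}
Only finitely many eigenvalues lie in a right half-plane, so $\beta_*>0$.

Now take any solution. By \eqref{dE}, $E+p_{\infty,*}R^3/3$ is nonincreasing. By
\eqref{maxp} and Lemma \ref{lem-reg}, the orbit is relatively compact. By LaSalle's
principle, $\cD=0$ along the solutions in its limit set. There $w=0$, so $\dot R=0$ by
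\eqref{sys-a}, and $R=R_*$ by \eqref{sys-b}. Hence $\x(t)\to\x_*$. The time-one map has
derivative $e^{\mathcal L}$ at $\x_*$. In a suitable equivalent norm it therefore
contracts a neighborhood of $\x_*$ by the factor $e^{-\beta}$.
\end{proof}

\section{Time-periodic pulsations for forcing of arbitrary
amplitude}\label{sec-periodic}

In this section and the next, $p_\infty$ is $T$-periodic and $|p_\infty|\le\Pi$, where
$\Pi>0$ is arbitrary. Constants may depend on $T$ and $\Pi$.

\begin{theorem}\label{thm-periodic}
Let $\mu_l\ge0$.
\begin{enumerate}
\item If $\ol{p_\infty}\ge0$, then \eqref{model} has a $T$-periodic solution of every
mass $M>0$. The initial states of all such solutions of mass $M$ lie in a compact set
which depends on $p_\infty$ only through $T$ and $\Pi$.
\item If $\ol{p_\infty}<0$, there are $0<M_1\le M_2<\infty$ such that a $T$-periodic
solution of mass $M$ exists for $M<M_1$, and none exists for $M>M_2$.
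\item Let $p_\infty=p_{\infty,*}+A\psi$, where $p_{\infty,*}\ge0$ and $\psi$ is
bounded and $T$-periodic with $\ol\psi=0$. In the set of pairs
$(A,\x)\in[0,\infty)\times\cX$ with $\cP\x=\x$, the connected component of $(0,\x_*)$
contains a point with any prescribed amplitude $A$.
\end{enumerate}
\end{theorem}

\subsection{Estimates for periodic solutions}
Consider a $T$-periodic solution, and put $R_+=\max R$ and $R_-=\min R$. Averaging
\eqref{virial} with $f=R^\alpha$ gives
\begin{equation}\label{mean}
\ol{R^\alpha p}+\Big(\alpha-\frac12\Big)\rho_l\,\ol{R^\alpha\dot R^2}
=\ol{R^\alpha p_\infty}+2\si\,\ol{R^{\alpha-1}} .
\end{equation}

\begin{lemma}\label{lem-osc}
With constants independent of $M$,
\[
R_+-R_-\le C,\qquad R^2|\dot R|\le C(1+R_+),\qquad
\ol\theta\le C\Big(1+\frac{R_+^2}{R_-}\big(\ol{\dot R^2}\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
For $\alpha=1$, \eqref{mean} gives $\ol{R\dot R^2}\le C(1+R_+)$. Therefore
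\[
R_+^{1/2}(R_+-R_-)\le R_+^{3/2}-R_-^{3/2}\le C(1+R_+)^{1/2}.
\]
This proves the first bound, which is trivial if $R_+\le1$. By \eqref{virial} with
$f=R$, the periodic function $Z=\rho_lR^2\dot R+4\mu_lR$ satisfies
$\dot Z\ge-\Pi R_+-2\si$. So its oscillation is at most $C(1+R_+)$. As $\dot R$
vanishes somewhere, the second bound follows. The third follows from \eqref{theta} and
$\ol\cD=-\ol{p_\infty R^2\dot R}$.
\end{proof}

The next lemma is the main step. It shows that the maximal radius controls the mass and
the whole energy.

\begin{lemma}\label{lem-key}
If $R_+\le R_1$, then $N\le R_1^2(\Pi R_1+2\si)$ and $\max E\le C(M,R_1)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $[0,T]$ with density proportional to
$p^{-\delta}$. Integrate \eqref{Gamma} over $m\in[0,1]$ and over a period. Since
$\int_0^1w\,dm=\av{uw}=\log\theta-H$, we obtain
\begin{equation}\label{nu1}
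\int\log\theta\,d\nu=\int H\,d\nu\ge0 .
\end{equation}
Put $C_1=\Pi R_1+2\si$. By \eqref{mean} with $\alpha=1+\delta$, and H\"older's
inequality,
\[
\ol{R^{1+\delta}p}\le C_1\ol{R^\delta}
\le C_1\big(\ol{R^{1+\delta}p}\big)^{\frac\delta{1+\delta}}
\big(\ol{p^{-\delta}}\big)^{\frac1{1+\delta}} .
\]
This says that $\int(Rp)^{1+\delta}d\nu\le C_1^{1+\delta}$. As $Rp=N\theta/R^2$, it
follows that
\begin{equation}\label{nu2}
\int\frac\theta{R^2}\,d\nu\le\frac{C_1}N .
\end{equation}
By \eqref{nu1}, \eqref{nu2} and Jensen's inequality,
\[
1\le\int\theta\,d\nu\le\frac{C_1R_1^2}N,\qquad
-2\int\log R\,d\nu\le\int\log\frac\theta{R^2}\,d\nu\le\log\frac{C_1}N .
\]
The first of these is the bound on $N$. Also, by \eqref{nu1},
\[
\int(\theta-\log\theta+\ga H)\,d\nu=\int\big(\theta+(\ga-1)\log\theta\big)\,d\nu
\le\ga\int\theta\,d\nu .
\]
So \eqref{E} gives $\int(E-K)\,d\nu\le C$, and $E-K\le C$ at some time $t_0$. Then
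$R(t_0)\ge c$. By Lemma \ref{lem-osc}, $K=\rho_l(R^2\dot R)^2/(2R)\le C$ at $t_0$. Thus
$E(t_0)\le C$, and \eqref{growth} bounds $E$ over a full period.
\end{proof}

\subsection{Proof of Theorem \ref{thm-periodic}}
\emph{Part (1).} We first bound $R_+$. If $R_+$ is large, then $R_-\ge R_+/2$ by Lemma
\ref{lem-osc}. The third bound of that lemma and Young's inequality give
\[
\ol p\le CR_+^{-3}\Big(1+R_+\big(\ol{\dot R^2}\big)^{1/2}\Big)
\le CR_+^{-3}+\tfrac12\rho_l\ol{\dot R^2}.
\]
On the other hand, \eqref{mean} with $\alpha=0$ reads
$\ol p=\ol{p_\infty}+2\si\ol{R^{-1}}+\frac12\rho_l\ol{\dot R^2}$. Hence
$2\si/R_+\le CR_+^{-3}$, and $R_+\le C$. Lemmas \ref{lem-key} and \ref{lem-inv} now
give the compact set.

Let $\cP_\lambda$ be the Poincar\'e map for the pressure $\lambda p_\infty$,
$0\le\lambda\le1$. This is a compact homotopy, and all its fixed points lie in the
compact set just found. By Theorem \ref{thm-relax}, the only fixed point of $\cP_0$ is
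the equilibrium. The derivative there has spectral radius less than one, so the index
is $1$. By homotopy invariance of the Leray--Schauder degree \cite{LS}, $I-\cP_1$ has
degree $1$ on a large ball. So $\cP_1$ has a fixed point.

\emph{Part (3).} At $A=0$ there is exactly one fixed point, and its index is $1$. By
the Leray--Schauder continuation theorem \cite{LS}, its component is unbounded. By part
(1), the component is bounded over each bounded range of $A$. So it projects onto
$[0,\infty)$.

\emph{Part (2).} By \eqref{mean} with $\alpha=1$ and Lemma \ref{lem-osc},
\[
0<\ol{Rp_\infty}+2\si\le\ol{p_\infty}R_++C,
\]
with $C$ independent of $M$. Since $\ol{p_\infty}<0$, this bounds $R_+$ independently
of $M$. Lemma \ref{lem-key} then bounds $N$, which proves nonexistence for large mass.

For small mass, put $r_0=\si/(2\Pi)$, so that $\lambda p_\infty+2\si/R\ge\Pi$ whenever
$R\le2r_0$. We claim that for small $N$ no fixed point of any $\cP_\lambda$ has
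$R_-=r_0$. Suppose that $R(t_0)=R_-=r_0$. Lemma \ref{lem-osc} bounds $R$, $|\dot R|$
and $\ol\theta$ independently of $M$. So $\ol p\le CN$, and $R\le2r_0$ on
$[t_0,t_0+\ve]$ for some $\ve\in(0,T]$ independent of $M$. On this interval,
\eqref{virial} with $f=R^{1/2}$ gives
\[
\rho_lR^{3/2}\dot R\le\rho_lR^{3/2}\dot R+8\mu_l\big(R^{1/2}-r_0^{1/2}\big)
\le CN-c(t-t_0).
\]
For small $N$, integration yields $R(t_0+\ve)<r_0$, which is a contradiction.

Consider the open set of pairs $(\lambda,\x)$ whose solution satisfies
$\min_{[0,T]}R<r_0$. We have shown that its boundary contains no fixed point. The
fixed points inside it are bounded, by Lemmas \ref{lem-osc}, \ref{lem-key} and
\ref{lem-inv}. At $\lambda=0$ it contains the equilibrium, since
$R_*=(N/2\si)^{1/2}<r_0$ for small $N$. So the degree is again $1$ at $\lambda=1$.
\qed

\section{Long-time behavior of all periodically forced solutions}\label{sec-stab}

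\begin{theorem}\label{thm-dissip}
Let $\mu_l>0$ and $\ol{p_\infty}\ge\Pi_0>0$. There is a compact set $\cK\subset\cX$,
depending on $p_\infty$ only through $T$, $\Pi_0$ and $\Pi$, such that every solution
of \eqref{sys} is bounded in $\cX$ and satisfies
$\operatorname{dist}(\x(nT),\cK)\to0$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm-weak}
Fix $M$, $T$, $p_{\infty,*}>0$ and $\beta\in(0,\beta_*)$. There is $A_0>0$ such that the
following holds for every $T$-periodic $p_\infty$ with
$|p_\infty-p_{\infty,*}|\le A_0$.
\begin{enumerate}
\item There is exactly one $T$-periodic solution $\x_{\rm per}$ of mass $M$.
\item If $\mu_l>0$, every solution of mass $M$ satisfies
$\|\x(t)-\x_{\rm per}(t)\|_\cX=O(e^{-\beta t})$.
\item If $\mu_l=0$, the same holds for all data in any given bounded subset of $\cX$,
with $A_0$ depending on that set.
\end{enumerate}
\end{theorem}

In the next two subsections we assume the hypotheses of Theorem \ref{thm-dissip}. Put
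$\psi=p_\infty-\ol{p_\infty}$ and $\cE=E+\ol{p_\infty}R^3/3$, so that
\begin{equation}\label{dcE}
\dot\cE=-\psi R^2\dot R-\cD .
\end{equation}
Let $\ell$ be a large parameter. All $o(\cdot)$ terms refer to $\ell\to\infty$, and are
uniform in the solution and in $p_\infty$. When $\cE\le\ell^3$,
\begin{equation}\label{sizes}
R\le C\ell,\quad \theta\le C\ell^3,\quad R^2|\dot R|\le C\ell^2,\quad
\dot R^2+p\le C(\ell/R)^3 .
\end{equation}

\subsection{Loss of energy at high energy}

\begin{lemma}\label{lem-work}
If $\cE\le\ell^3$ on an interval $J$ of length at most $\ell^2$, then
\[
\int_JRp\,dt=o(\ell^3),\qquad \int_J\psi R^2\dot R\,dt=o(\ell^3).
\]
\end{lemma}

\begin{proof}
Fix $\ve\in(0,1)$ and use \eqref{virial} with $f=R(1+R/(\ve\ell))^{-1/4}$. Here
$Rf'-f/2\ge f/4$ and $f\le\min(R,C\ve^{1/4}\ell)$, and $f\ge R/2$ when
$R\le2\ve\ell$. With \eqref{sizes}, this gives
\begin{equation}\label{low}
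\int_{J\cap\{R\le2\ve\ell\}}R(p+\dot R^2)\,dt\le C\ve^{1/4}\ell^3+C\ell^2 .
\end{equation}
By \eqref{dcE} and \eqref{sizes}, $\int_J\cD\le C\ell^4$. So \eqref{theta} gives
\begin{equation}\label{high}
\int_{J\cap\{R\ge\ve\ell\}}Rp\,dt\le C_\ve\ell^{-2}\int_J(1+\cD/\ell)\,dt\le C_\ve\ell .
\end{equation}
Letting $\ell\to\infty$ and then $\ve\to0$ proves the first claim.

Let $\psi_1$ be the periodic primitive of $\psi$ with mean zero. The function
$\psi_2=\psi_1p_\infty-4\mu_l\psi$ also has mean zero. Write
$\rho_lR^2\dot R=Z-4\mu_lR$, integrate by parts, and use \eqref{virial} with $f=R$ for
$\dot Z$. We get
\begin{equation}\label{work}
\rho_l\int_J\psi R^2\dot R
=O(\ell^2)-\int_J\psi_1Rp-\frac{\rho_l}2\int_J\psi_1R\dot R^2+\int_J\psi_2R .
\end{equation}
The first integral on the right is $o(\ell^3)$. We split the other two with a smooth
cutoff $\zeta=\zeta(R/(\ve\ell))\in[0,1]$, equal to $0$ for $R\le\ve\ell$ and to $1$
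for $R\ge2\ve\ell$. By \eqref{low}, the parts containing $1-\zeta$ are at most
$C\ve^{1/4}\ell^3+C\ell^2$.

Where $R\ge\ve\ell$, \eqref{sizes} and \eqref{sys-b} give
$|\dot R|+R|\ddot R|\le C_\ve$. So the functions $h=\zeta R\dot R^2$ and $h=\zeta R$
satisfy $|h|\le C_\ve\ell$ and $|\dot h|\le C_\ve$. Since $\psi_1$ and $\psi_2$ have
bounded primitives, another integration by parts bounds the parts containing $\zeta$ by
$C_\ve\ell^2$. Again let $\ell\to\infty$ and then $\ve\to0$.
\end{proof}

\begin{lemma}\label{lem-window}
Let $\ell$ be large. If $\cE\le\ell^3$ and $z\ge-\ell$ on $I=[t_1-\ell^2,t_1]$, then
$\cE(t_1)\le\ell^3-1$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{dcE} and Lemma \ref{lem-work}, $\int_I\cD=o(\ell^3)$, and
$\cE\ge\ell^3-o(\ell^3)$ throughout $I$. Since $\mu_l>0$, we have $K\le C\ell^2\cD$.
Also $N\theta=R^2\cdot Rp$. Hence $\int_I(K+\theta)=o(\ell^5)$. By \eqref{virial} with
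$f=R^3$,
\[
\int_I\big(\ol{p_\infty}R^3+2\si R^2\big)
=\int_I(N\theta+5K)-\int_I\psi R^3+O(\ell^4).
\]
Integration by parts and \eqref{sizes} give $\int_I\psi R^3=O(\ell^4)$. So the left side
is $o(\ell^5)$. Finally $-\av{uz}\le\ell$, and the first form of \eqref{E} gives
$\int_I\cE=o(\ell^5)$. This contradicts $\int_I\cE\ge\ell^5-o(\ell^5)$.
\end{proof}

\subsection{An upper bound for the gas pressure}
To recover the hypothesis $z\ge-\ell$, we must rule out a collapse with exponentially
large pressure. We do so by a maximum principle for $\Gamma$.

\begin{lemma}\label{lem-pressure}
Let $\ell$ be large, and let $\cE\le\ell^3$ and $z\ge-\ell$ on an interval $I$. Assume
either that $I=\R$, or that $I=[0,t_1]$ and $z(\cdot,0)\ge-\ell/2$. Then
$\vt\log p\le\frac34\ell$ on $I$.
\end{lemma}

\begin{proof}
We first show that $p$ is much smaller half of the time. On each unit subinterval of
$I$, \eqref{virial} with $f=R$ gives $\int Rp\le C\ell^2$. So $Rp\le C\ell^2$ on a
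subset of measure at least $\frac12$. We also have
$\theta=p^\vt\av{ue^z}\ge p^\vt e^{-\ell}$, whence
$(Rp)^3=N\theta p^2\ge Np^{2+\vt}e^{-\ell}$. As $\vt/(2+\vt)<\frac13$,
\begin{equation}\label{half}
\vt\log p\le\tfrac25\ell\quad\text{on at least half of each unit subinterval of }I.
\end{equation}

Let $\xi_\ell=(Ne^{-\ell/2}m)^{1/3}$ and $\Gamma_\ell=\int_m^1dm'/\xi_\ell$. By
\eqref{xi}, these correspond to $z\equiv-\ell/2$. Define
\[
G(t)=\max_{0\le m\le1}\big(\Gamma(m,t)-\Gamma_\ell(m)\big)\ge0 .
\]
By \eqref{Gamma}, $G$ is locally Lipschitz. It is bounded on $I$, since $z\ge-\ell$. If
$I=[0,t_1]$, then $G(0)=0$.

Suppose that $G(t)>0$, and let $m_0$ be a maximum point. Then $m_0<1$, and
$\xi=\xi_\ell$ at $m_0$, whether or not $m_0=0$. If $z(m_0,t)>-\ell/2$, then
$\xi>\xi_\ell$ just to the right of $m_0$ by \eqref{xi}, and $\Gamma-\Gamma_\ell$
increases there. This is impossible, so $z(m_0,t)\le-\ell/2$. By \eqref{Gamma}, almost
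everywhere on $\{G>0\}$,
\[
\dot G=3kp^{-\delta}w(m_0,t)\le3kp^{-\delta}\big(\vt\log p-\ell/2\big).
\]
Put $a=3ke^{-\delta\ell/(2\vt)}$. The right side never exceeds $a/\delta$, and it is at
most $-a\ell/10$ at the times in \eqref{half}. For large $\ell$, $G$ therefore drops by
at least $a$ over every unit interval on which it is positive. In particular, when
$I=\R$, $G$ cannot be positive on a half-line $(-\infty,t]$. In both cases we start from
the last zero of $G$ before $t$, and obtain $G(t)\le a/\delta\le1$.

Consequently $1/\xi(1,t)\le\Gamma(0,t)\le1+\Gamma_\ell(0)\le Ce^{\ell/6}$. By
\eqref{xi} and \eqref{sizes},
$p^\vt=N\theta\,\xi(1,t)^{-3}\le C\ell^3e^{\ell/2}\le e^{3\ell/4}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-dissip}]
Fix $\ell_0$ so that, for $\ell\ge\ell_0$, Lemmas \ref{lem-window} and
\ref{lem-pressure} apply and the second integral in Lemma \ref{lem-work} is less than
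$\ell^3/2$ in absolute value. Given a solution, choose $\ell\ge\ell_0$ with
$\cE(0)\le\ell^3/2$ and $z(\cdot,0)\ge-\ell/2$.

Suppose that there is a first time $t_1$ at which $\cE=\ell^3$ or $\min z=-\ell$. By
Lemma \ref{lem-pressure} and \eqref{maxp}, $z\ge-\frac34\ell$ on $[0,t_1]$. So
$\cE(t_1)=\ell^3$. Lemma \ref{lem-work} and \eqref{dcE} exclude $t_1\le\ell^2$, and
Lemma \ref{lem-window} excludes $t_1>\ell^2$. Thus $\cE$ is bounded. By \eqref{maxp}
and Lemma \ref{lem-reg}, the orbit is relatively compact.

The set $\Omega$ of limit points of $\x(nT)$ is compact, and $\cP\Omega=\Omega$. Now
let $\ell$ be the least number such that $\cE\le\ell^3$ and $z\ge-\ell$ for all
solutions in $\Omega$. If $\ell\ge\ell_0$, Lemma \ref{lem-window} gives
$\cE\le\ell^3-1$ for these solutions, while Lemmas \ref{lem-pressure} and
\ref{lem-inv} give $z\ge-\frac34\ell$. This contradicts minimality. So
$E\le\ell_0^3$, and Lemma \ref{lem-inv} provides $\cK$.
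\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
Take $A_0\le p_{\infty,*}/2$, and let $\cP_*$ be the time-$T$ map for the constant
pressure $p_{\infty,*}$. Choose an equivalent norm in which
$\|D\cP_*(\x_*)\|<e^{-\beta T}$. By Theorem \ref{thm-global}, there is a closed ball
$U$ about $\x_*$ which, for small $A_0$, is mapped into itself by $\cP$ with Lipschitz
constant at most $e^{-\beta T}$. This gives $\x_{\rm per}$, and the stated decay for
every orbit which enters $U$.

Let $\cK'\subset\cX$ be compact. By Theorem \ref{thm-relax}, each point of $\cK'$ is
carried into the interior of $U$ by some iterate of $\cP_*$. By continuity and a finite
covering, if $A_0$ is small then every $\cP$-orbit starting in a neighborhood of $\cK'$
enters $U$. For (1), take for $\cK'$ the set in Theorem \ref{thm-periodic}(1). For (2),
take the set in Theorem \ref{thm-dissip}. For (3), take the closure of the union of the
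images of the given bounded set under all the maps $\cP$ with
$|p_\infty-p_{\infty,*}|\le p_{\infty,*}/2$. It is compact by Theorem \ref{thm-global}.
\end{proof}

\section{Failure of uniqueness and of exponential stability}\label{sec-three}

\begin{theorem}\label{thm-three}
Fix $M$, $p_{\infty,*}>0$ and all physical parameters except $\kappa$ and $\mu_l$. There
are $\omega>0$ and $A\in(0,p_{\infty,*})$ with the following property. If $\kappa$ is
sufficiently large and $\mu_l\ge0$ is sufficiently small, then \eqref{model} with
$p_\infty=p_{\infty,*}+A\cos\omega t$ has at least three $2\pi/\omega$-periodic
solutions of mass $M$. For at least one of them, $D\cP$ has a real eigenvalue greater
than or equal to $1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the isothermal equation.} This step is the subharmonic Melnikov argument
\cite[\S4.6]{GH}. Set $\theta=1$ and $\mu_l=0$ in \eqref{sys-b}. For $A=0$ we obtain a
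Hamiltonian system with energy
\[
h=K+\si R^2+p_{\infty,*}R^3/3-N\log R .
\]
In the variable $\varsigma=\frac25R^{5/2}$ we have $K=\frac12\rho_l\dot\varsigma^2$. The
potential tends to infinity at both ends and has one critical point, a nondegenerate
minimum. So the nonconstant orbits are periodic, with an analytic period $\mathsf T(h)$.
For large $h$, $\max\varsigma\asymp h^{5/6}$ and $|\dot\varsigma|\le Ch^{1/2}$, so
$\mathsf T(h)\to\infty$. Hence we can choose $h_0$ such that $\mathsf T'(h_0)\ne0$ and
$T=\mathsf T(h_0)$ is not a multiple of the period of small oscillations. Put
$\omega=2\pi/T$.

Let $V(t)=R(t)^3/3$ on the orbit $h=h_0$, with its maximum at $t=0$. It is even and
strictly decreasing on $(0,T/2)$, so $c_1=\int_0^TV\cos\omega t\,dt>0$. For $A\neq0$ we
have $\dot h=-A\cos(\omega t)R^2\dot R$. In energy--angle variables the time-$T$ map is
therefore
\[
(h,\phi)\mapsto\big(h+A\mathcal M(h,\phi)+O(A^2),\ \phi+2\pi T/\mathsf T(h)+O(A)\big),
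\]
with $\mathcal M(h_0,\phi)=\omega c_1\sin\phi$. For small $A>0$, the implicit function
theorem gives nondegenerate fixed points near $(h_0,0)$ and $(h_0,\pi)$. Their indices
are opposite, because $\pd_\phi\mathcal M$ has opposite signs there. It also gives a
nondegenerate fixed point near the equilibrium. Fix such an $A<p_{\infty,*}$, and call
the map $\cP_{\rm iso}$. Let $O_1,O_2,O_3$ be disjoint closed discs in the
$(\log R,\dot R)$ plane, each containing one of these fixed points in its interior and
no other fixed point.

\emph{Step 2: passage to the full system.} Let $\mathcal O_i=\{\|w\|_X\le1\}\times O_i$.
For data in $\mathcal O_i$, \eqref{growth} and \eqref{maxp} bound $|w|$, $|\log R|$ and
$|\dot R|$ on $[0,T]$, uniformly in $\kappa$ and $\mu_l$. Under these bounds,
$\mathcal F=\theta-\log\theta-1+\ga H$ is comparable to $\av{w^2}$. By \eqref{dthermal}
and Poincar\'e's inequality,
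\[
\dot{\mathcal F}=-3(\ga-1)(\theta-1)\dot R/R-\ga kR\av{|\nb w|^2}\le C-ck\mathcal F .
\]
So $\av{w^2}\le C(e^{-ckt}+1/k)$. Let $\kappa\to\infty$ and $\mu_l\to0$. Then
$\theta\to1$ in $L^1(0,T)$, and by Gronwall's inequality $(R,\dot R)$ converges to the
isothermal solution. Since $w(T)$ is bounded in $Y$ by Lemma \ref{lem-reg}, also
$w(T)\to0$ in $X$. Thus $\cP\to(0,\cP_{\rm iso})$ uniformly on $\mathcal O_i$.

It follows that, eventually, the degree of $I-\cP$ on the interior of $\mathcal O_i$ is
the index of the corresponding fixed point of $\cP_{\rm iso}$. These degrees are
nonzero, and one of them is $-1$. A fixed point at which $D\cP$ has no eigenvalue in
$[1,\infty)$ is isolated and has index $+1$. So the set of degree $-1$ contains a fixed
point which has such an eigenvalue.
\end{proof}

\appendix

\section{Asymptotics of the decay rate, and comparison with earlier
estimates}\label{app}

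We vary $\kappa$, and hence $\chi=k_*R_*^2$, with the other parameters fixed.

\begin{theorem}\label{thm-rate}
\begin{enumerate}
\item If $\mu_l=0$, then
$\displaystyle\beta_*=\frac{\vt p_*}{10\rho_l\chi}+O(\chi^{-2})$ as $\chi\to\infty$.
\item If $\mu_l\ge0$, then $\beta_*=(x_1^2+o(1))\chi/R_*^2$ as $\chi\to0$. Here $x_1$
is the unique root in $(0,\pi)$ of
\[
\frac1\ga+3\vt\,\frac{1-x\cot x}{x^2}=\frac{3p_*R_*}{2\si}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The leading term in (1) is the value which Prosperetti \cite{P} derived formally. The
lower bound in \cite[Appendix A]{LW2} is $4/9$ of it, and it is asked there whether the
formal value is the true long-time rate. Part (1) shows that it is. Part (2) shows that
the lower bound of order $\chi$ in \cite{LW2} has the right order, and identifies the
constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Since $|F|>1/\ga$ in the half-plane $\Re\tau>-\pi^2k_*$, all roots of \eqref{char} there
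lie in a disc $|\tau|\le C$ independent of $k_*$.

(1) We have $F(\lambda)=1-\vt\lambda/15+O(\lambda^2)$. For large $k_*$, equation
\eqref{char} on any fixed disc reads
\[
\rho_lR_*^2\tau^2+\frac{\vt p_*}{5k_*}\tau+3p_*-\frac{2\si}{R_*}=O(k_*^{-2}).
\]
By Rouch\'e's theorem it has exactly two roots in a large disc. Both have real part
$-\vt p_*/(10\rho_lR_*^2k_*)+O(k_*^{-2})$.

(2) The left side of the equation for $x_1$ is $F(-x^2)$, which increases from $1$ to
$\infty$ on $(0,\pi)$. The right side is at least $3$, so $x_1$ exists and is unique.
Fix $x_2\in(x_1,\pi)$. On the half-plane $\Re\lambda\ge-x_2^2$, $F$ is bounded and
$\sum_j|\pi^2j^2+\lambda|^{-2}\ge c(1+|\lambda|)^{-3/2}$. If $\tau=k_*\lambda$ were a
nonreal root with $\lambda$ in this half-plane, then $|\lambda|\le C/k_*$, and
\eqref{imag} would give $x_2^2k_*\ge-\Re\tau\ge ck_*^{1/2}$. This is false for small
$k_*$. For real $\lambda\in[-x_2^2,0]$, the left side of \eqref{char} converges
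uniformly to $3p_*/F(\lambda)-2\si/R_*$. This function is strictly increasing and
changes sign at $-x_1^2$. So real roots exist in this range, and they all satisfy
$\lambda=-x_1^2+o(1)$.
\end{proof}

\end{document}
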